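\documentclass[english,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\begin{document}

\title{The size of a Schr\"odinger cat state as a transport distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many single-particle operations it takes to turn one branch of a cat state into the other. The answer given by Marquardt, Abel and von Delft rests on linear spans, and we show that it cannot exceed two for a tunnel doublet of any two-body Hamiltonian. We count instead the operations in a physical process that succeeds with certainty. For arbitrary states of $N$ sites, we prove that the minimal average count is exactly the quantum Wasserstein distance of order one. An analogous formula holds for identical particles. For superconducting circuits with large BCS islands, the count reduces to the classical cost of transporting one phase distribution onto the other. The size of the three-junction flux qubit follows in closed form at large $E_J/E_C$. It grows with the island volume, and its leading term is several million for aluminum islands of $0.1\,\mu\mathrm{m}^3$.
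\end{abstract}
\maketitle

\emph{Introduction}. - Since Schr\"odinger's thought experiment \cite{Schr}, a superposition $\ket A+\ket B$ has been called a cat state if its branches differ macroscopically. Superconducting loops that carry two opposite currents at once are among the best known laboratory candidates \cite{Delft,SUNY}. To compare such experiments one needs a number that says how different the branches are \cite{Leggett02,RMP}. For the flux qubit, the published numbers range over more than six orders of magnitude.

They come from two kinds of approach. The first examines the state as it stands, through its fragility \cite{DSC}, the measurements that tell its branches apart \cite{KWDC}, or its Fisher information \cite{FD}. In this spirit, Korsbakken, Wilhelm and Whaley \cite{KWW} found that the electron occupation numbers of the two current states differ in total by at most several thousand. They argued that this caps any microscopic measure. Leggett \cite{Leggett16} replied that one should count Cooper pairs, and estimated $10^6$ to $10^7$.

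The second approach, due to Marquardt, Abel and von Delft (MAvD) \cite{MAvD}, asks how many single-particle operations convert $\ket A$ into $\ket B$. MAvD made this precise by a hierarchy of linear spans, and their numerical result for the flux qubit is a size of one or two.

In this paper we keep their question and answer it for physical processes. We first show that the small value is forced by the use of spans. We then prove that the number of operations actually needed equals the quantum Wasserstein distance $W_1$ of De Palma, Marvian, Trevisan and Lloyd \cite{DMTL}. Finally, we evaluate it for superconducting circuits.

That $W_1$ bounds the number of local operations from below is known \cite{DMTL,Li}. To our knowledge the converse, which gives $W_1$ an exact dynamical meaning, is new. Our way of counting and the catalyst used in the proof come from the work of Belovs and Yolcu on quantum query complexity \cite{BY}, which Yolcu extended to control through a fixed interaction \cite{Yolcu}. The additional step is to optimize over single-site interactions and identify the optimum.

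\emph{Definition of the measure}. - An example shows why a new definition is needed. Let $\mathcal K_d$ be the span of all vectors obtained from $\ket A$ by at most $d$ single-particle operators, and let $\hat D$ equal $d$ on $\mathcal H_d=\mathcal K_d\ominus\mathcal K_{d-1}$. The MAvD distance $D$ is the outcome of measuring $\hat D$ in $\ket B$, with mean $\bar D$.

Suppose that $\ket A$ and $\ket B$ lie in the span of two eigenstates of a two-body Hamiltonian $\hat H$, with energies $E_0\ne E_1$, and that $\ket A$ is not itself an eigenstate. Then $\ket A$ and $\hat H\ket A$ span the doublet. For the sum and difference of the eigenstates, for instance,
\begin{equation}
\ket B=\frac{E_0+E_1-2\hat H}{E_1-E_0}\,\ket A .\label{doublet}
\end{equation}
Since $\hat H$ is quadratic in single-particle operators, $\ket B\in\mathcal K_2$. Hence
\begin{equation}
P(D>2)=0,\label{two}
\end{equation}
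however different the branches are.

An Ising chain of $N$ spins makes this plain. In a weak transverse field its two lowest levels are split, and their sum and difference have $\bar D\le2$. As the field goes to zero, these states tend to the two fully polarized states, which have $\bar D=N$. Thus $\bar D$ is discontinuous, and it need not track decoherence rates, as Ref.~\cite{MAvD} expected it would. The reason is that a span ignores the size of the coefficients, while those in Eq.~(\ref{doublet}) diverge with the inverse tunnel splitting.

We therefore require the conversion to be unitary. Take $N$ sites of equal finite dimension, such as spins or orbitals, and an apparatus of arbitrary finite dimension. Unitaries on the apparatus alone are free. A \emph{step} splits the apparatus space into sectors $\mathcal R_0\oplus\mathcal R_1\oplus\dots\oplus\mathcal R_N$. In $\mathcal R_0$ it does nothing. In $\mathcal R_k$, $k\ge1$, it applies a unitary $U_k$ to site $k$ and $\mathcal R_k$. Each step thus touches at most one site, whose address may be in superposition.

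We charge a step with the probability $\sum_{k\ge1}p_k$ that it acts, where $p_k$ is the weight of the current state in $\mathcal R_k$. This is the ``Las Vegas'' count of Ref.~\cite{BY}. Like $\bar D$, it is an average over a superposition; no record of it is kept.

The \emph{count} $\C(A,B)$ is the infimum of the total charge over all finite sequences of steps that start from $\ket A$ and leave the sites exactly in $\ket B$. The definition extends to mixed states $\rho,\sigma$ if the apparatus initially holds a purification of $\rho$.

\emph{Evaluation of the measure}. - Two states $\tau,\tau'$ are called neighbors at site $k$ if $\Tr_k\tau=\Tr_k\tau'$. By definition \cite{DMTL}, $W_1(\rho,\sigma)$ is the minimum of $\sum_kc_k$ over all decompositions
\begin{equation}
\sigma-\rho=\sum_{k=1}^Nc_k(\tau_k'-\tau_k),\qquad c_k\ge0,\label{dec}
\end{equation}
with $\tau_k,\tau'_k$ neighbors at site $k$. Our main result is that, for all states,
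\begin{equation}
\C(\rho,\sigma)=W_1(\rho,\sigma).\label{main}
\end{equation}

For the lower bound, note that different sectors do not interfere in the reduced state of the sites. A step therefore changes that state by $\sum_kp_k(\tau'_k-\tau_k)$, where $\tau_k$ and $\tau'_k$ are the conditional states in sector $k$ before and after $U_k$. They are neighbors at site $k$. Summing over steps gives a decomposition (\ref{dec}) whose weight is the total charge, so $\C\ge W_1$.

The upper bound is less obvious, because the optimal $\tau_k$ in Eq.~(\ref{dec}) need not resemble $\rho$ or $\sigma$. We use them as a catalyst. Fix an optimal decomposition, of weight $W=W_1(\rho,\sigma)>0$. Purify $\tau_k$ and $\tau'_k$ by vectors $\ket{w_k}$ and $\ket{w_k'}$, using the sector $\mathcal R_k$. These vectors have the same reduced state on the sites other than $k$. Purifications are unitarily equivalent, so some $U_k$ on site $k$ and $\mathcal R_k$ maps $\ket{w_k}$ to $\ket{w'_k}$. The $U_k$ define one step $U$. Put $\ket w=\sum_k\sqrt{c_k}\ket{w_k}$, which has squared norm $W$.

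Next, purify $\rho$ and $\sigma$ by $\ket\xi$ and $\ket\zeta$, using orthogonal subspaces of $\mathcal R_0$. For an integer $T\geq1$ and $t=0,\dots,T$, define
\begin{equation}
\ket{\Phi_t}=\sqrt{1-\tfrac tT}\,\ket\xi+\sqrt{\tfrac tT}\,\ket\zeta+\tfrac1{\sqrt T}\ket w .
\end{equation}
The reduced state of $U\ket{\Phi_t}$ on the sites is
\[
\rho+\frac tT(\sigma-\rho)+\frac1T\sum_kc_k\tau'_k .
\]
By Eq.~(\ref{dec}), this is also the reduced state of $\ket{\Phi_{t+1}}$. A free unitary therefore maps $U\ket{\Phi_t}$ to $\ket{\Phi_{t+1}}$. Altogether, $T$ steps produce a unitary $V$ with
\begin{equation}
V\big(\ket\xi+T^{-1/2}\ket w\big)=\ket\zeta+T^{-1/2}\ket w.\label{cat}
\end{equation}
After normalization, the catalyst has weight $\eta=W/(T+W)$, and each step is charged $\eta$.

It remains to load and unload the catalyst. In a sector of weight $\eta$, the apparatus prepares $N$ spare sites in the state $W^{-1}\sum_kc_k\tau_k$ and swaps them in, one per step. This costs $N\eta$. The sites now have the reduced state of the normalized $\ket{\Phi_0}$, so a free unitary yields that vector. After applying $V$, the apparatus swaps in a copy of $\sigma$ in the sectors that carry $\ket w$, again at cost $N\eta$. The sites end exactly in $\sigma$, and the total charge is
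\[
(T+2N)\,\frac{W}{T+W}\;\longrightarrow\;W\qquad(T\to\infty).
\]
This proves Eq.~(\ref{main}).

We use the following properties of $W_1$ from Ref.~\cite{DMTL}. Write $\delta(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$.

(a) $W_1$ is induced by a norm, and $W_1\le N\delta$.

(b) For neighbors, $W_1=\delta$.

(c) For product states, $W_1=\sum_k\delta(\rho_k,\sigma_k)$.

(d) $W_1$ is the maximum of $\Tr\,\Gamma(\sigma-\rho)$ over all 1-Lipschitz observables $\Gamma$, that is, those whose expectation values in neighbors differ by at most one.

In particular, unlike $\bar D$, the count is symmetric and continuous, and it obeys the triangle inequality.

\emph{Generalized GHZ states}. - Let $\ket A=\ket a^{\otimes N}$ and $\ket B=\ket{a'}^{\otimes N}$, with $|\langle a|a'\rangle|=\cos\theta$. Property (c) gives
\begin{equation}
\C=N\sin\theta .
\end{equation}
The size $\bar D=N\sin^2\theta$ found for these states in Ref.~\cite{MAvD}, in agreement with Ref.~\cite{DSC}, is thus $\C^2/N$. For $\theta\sim N^{-1/2}$ the branches differ by about one delocalized excitation, but creating it takes of order $\sqrt N$ operations, as in Grover's search. A count of order $\sqrt N$ is therefore no evidence of a macroscopic superposition. The relevant regime is $\C\propto N$.

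\emph{General features}. - The count also controls conversions with a fixed number of steps. For pure states and any $T\ge1$, there is a polynomial $\hat Q$ of degree at most $T$ in single-site operators such that
\begin{equation}
\|\hat Q\|\le1,\qquad\big\|\hat Q\ket A-\ket B\big\|^2\le\C/T.\label{poly}
\end{equation}
To see this, write $\ket\xi=\ket A\ket r$ and $\ket\zeta=\ket B\ket{r'}$, and set $\hat Q=\bra{r'}V\ket r$. Each step is linear in single-site operators, which bounds the degree. Projecting Eq.~(\ref{cat}) on $\bra{r'}$ gives $\ket B-\hat Q\ket A=T^{-1/2}\bra{r'}V\ket w$, and Eq.~(\ref{poly}) follows. Conversely, by (a), a process that comes within trace distance $\epsilon$ of $\ket B$ needs at least $\C-N\epsilon$ steps.

The constant in Eq.~(\ref{poly}) is optimal. Take $\ket A=\ket0^{\otimes N}$ and $\ket B=\sqrt{1-p}\,\ket A+\sqrt p\,\ket1^{\otimes N}$. The off-diagonal part of $\ket B\bra B$ has vanishing partial trace over any site, so $\C\le Np+\sqrt p$. For $T=N-1$, every $\hat Q$ of degree $T$ has squared error at least $p$, while the upper bound on $\C/T$ tends to $p$ as $N\to\infty$.

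Next we show that the MAvD size is always a lower bound:
\begin{equation}
\bar D\le\C.\label{DC}
\end{equation}
A single-site operator and its adjoint both map $\mathcal K_d$ into $\mathcal K_{d+1}$. Hence $U_k=X_-+X_0+X_+$, where $X_\pm$ changes $\hat D$ by $\pm1$ and $X_0$ conserves it. The unitaries $X(s)=e^{is\hat D}U_ke^{-is\hat D}$ obey
\[
X(\tfrac\pi2)-X(-\tfrac\pi2)=2i(X_+-X_-)=2i[\hat D,U_k].
\]
So $\|[\hat D,U_k]\|\le1$, a case of Bernstein's inequality. A step thus raises $\langle\hat D\rangle$ by at most its charge, which proves Eq.~(\ref{DC}).

For a product state $\ket A=\bigotimes_k\ket{a_k}$ there is a converse. Let $q_k=1-\bra{a_k}\rho_k\ket{a_k}$. Then
\begin{equation}
W_1(\rho,A)\le\sum_k\sqrt{2q_k}\le\Big(2N\sum_kq_k\Big)^{1/2}.\label{depl}
\end{equation}
Indeed, reset the sites to $\ket{a_k}$ one after another, as in the telescoping arguments of Ref.~\cite{DMTL}. Consecutive states are neighbors. The $k$th reset leaves a purification with squared fidelity at least $(1-q_k)^2$, so the trace distance is at most $\sqrt{2q_k}$, and (b) applies. For $\rho=\ket B\bra B$ we have $\sum_kq_k=\bar D$, so $\bar D\le\C\le\sqrt{2N\bar D}$.

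The count is also tied to measures that single out no branches. Given $\ket\Psi$, consider all splittings into orthogonal branches $(\ket\Psi\pm\ket{\Psi^\perp})/\sqrt2$. The expectation values of $\Gamma$ in the two branches differ by $2\,\mathrm{Re}\bra{\Psi^\perp}\Gamma\ket\Psi$. By (d), the largest count over all splittings therefore satisfies
\begin{equation}
\C_{\max}^2=4\max_{\Gamma\ \text{1-Lipschitz}}\mathrm{Var}_\Psi\,\Gamma ,
\end{equation}
the largest quantum Fisher information for such generators. Half a sum of norm-one observables on distinct sites is 1-Lipschitz. The effective size of Ref.~\cite{FD}, taken over such sums, is thus at most $\C_{\max}^2/N$.

\emph{Identical particles}. - For $N$ bosons or fermions in finitely many modes, individual particles cannot be addressed. As elementary operations we then take $U=e^{-i\hat K}$, with
\[
\hat K=\sum_{ij}\hat c_i^\dagger\hat c_j\otimes K_{ij}.
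\]
Here $K=(K_{ij})$ is Hermitian on the product of the one-particle space and an apparatus sector. Such an operation is charged $N\|K\|$ times the weight of its sector. No single-particle basis is preferred. The resulting count is
\begin{equation}
\C_{\rm id}=\max\big\{\Tr\,\Gamma(\sigma-\rho):\ \|[\Gamma,\hat K]\|\le N\|K\|\ \ \forall K\big\},\label{id}
\end{equation}
a distance of the type introduced by Connes \cite{Connes}.

For the proof we first check that the catalyst can be loaded. Consider the Hermitian $X$ for which $iX\otimes Y$ lies in the Lie algebra generated by the $i\hat K$ for every traceless Hermitian $Y$. They include all one-body operators and are closed under commutators with these. They are also closed under anticommutators, since
\[
[X\otimes\sigma_x,X'\otimes\sigma_y]=i\{X,X'\}\otimes\sigma_z
\]
on any two-dimensional apparatus subspace. One-body operators act irreducibly, so every $X$ occurs, and further commutators give the full Lie algebra. Any unitary on system and apparatus is then a finite product of elementary operations \cite{JS}. Loading and unloading thus cost $\eta$ times a constant independent of $T$.

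Now let $g(Z)$ be the infimum of $\sum_mc_mN\|K_m\|$ over finite decompositions
\[
Z=\sum_mc_m\Tr_{\mathcal R}\big(U_m\pi_mU_m^\dagger-\pi_m\big),\qquad c_m\ge0,
\]
where the $\pi_m$ are pure states of system and apparatus. The proof of Eq.~(\ref{main}), with $\pi_m=\ket{w_m}\bra{w_m}$, gives $\C_{\rm id}=g(\sigma-\rho)$. The function $g$ is finite and sublinear on traceless Hermitian operators. By the Hahn-Banach theorem, it is the maximum of $\Tr\,\Gamma Z$ over all $\Gamma$ with $U^\dagger\Gamma U-\Gamma\le N\|K\|$ for every $K$. Differentiating along $e^{-is\hat K}$, or conversely integrating, shows that this condition is the one in Eq.~(\ref{id}).

The argument for Eq.~(\ref{DC}) gives $\|[\hat D,\hat K]\|\le\|\hat K\|\le N\|K\|$, so again $\bar D\le\C_{\rm id}$. The total occupation of any set of modes is also an admissible $\Gamma$. Half the summed occupation difference of Ref.~\cite{KWW} is therefore a \emph{lower} bound on $\C_{\rm id}$. For two condensates at angle $\theta$, this bound and a direct rotation give $N\sin\theta\le\C_{\rm id}\le N\theta$.

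\emph{Application to superconducting circuits}. - Consider the three-junction flux qubit as modeled in Ref.~\cite{MAvD}. At half a flux quantum, its potential energy and current are
\begin{align*}
\hat H_J&=-E_J\big[\cos\varphi_{21}+\cos\varphi_{32}-\alpha\cos\varphi_{13}\big],\\
\hat I&=\alpha I_c\sin\varphi_{13},
\end{align*}
with $\varphi_{ij}=\varphi_i-\varphi_j$ and $I_c=2\pi E_J/\Phi_0$. The charging term, of scale $E_C$, is quadratic in the excess pair numbers $\hat n_j$. The branches $\ket{\pm I}$ diagonalize $\hat I$ within the two lowest levels, with eigenvalues $\pm I\ne0$.

In the phase representation this is a Schr\"odinger operator with a real potential. Its ground state is nondegenerate and even in $\varphi$, so it carries no current. Hence $\ket{\pm I}$ are not energy eigenstates. The single-particle operators of Ref.~\cite{MAvD} are $e^{i\hat\varphi_{ij}}$ and $\hat n_j$, in which the Hamiltonian is quadratic. Equation (\ref{two}) now gives $1\le\bar D\le2$ for \emph{all} $E_J/E_C$ and $\alpha$.

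To count physical operations we must restore the microscopic degrees of freedom. As sites we take the pair orbitals of BCS theory, each either empty or filled by a pair with annihilation operator $\hat b_k$ \cite{Anderson}. (Ref.~\cite{VF} uses the same variables for a different measure.) Let $j(k)$ be the island of orbital $k$. The state with definite phases $\varphi=(\varphi_1,\varphi_2,\varphi_3)$ is
\begin{equation}
\ket\varphi=\bigotimes_{k=1}^N\big(u_k\ket0+v_ke^{-i\varphi_{j(k)}}\ket1\big),
\end{equation}
with $u_k,v_k>0$. We assume $u_kv_k\ge\kappa$ for a fixed $\kappa>0$, as holds for a fixed ratio of Debye energy to gap.

The charge state $\ket n$ is the normalized projection of $\ket{\varphi=0}$ onto $\bar n_j+n_j$ pairs on each island, where $\bar n_j$ is the integer nearest to the mean. A circuit wave function $\psi(\varphi)=\sum_n\psi_ne^{in\cdot\varphi}$ represents the many-body state $\ket\Psi\propto\sum_n\psi_n\ket n$, summed over the available charges. Its phase distribution is $\mu=|\psi|^2d^3\varphi/(2\pi)^3$.

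Define a distance between phase configurations by
\begin{equation}
\ell(\varphi,\varphi')=\sum_jM_j\Big|\sin\frac{\varphi_j-\varphi'_j}2\Big|,\quad M_j=\!\!\sum_{j(k)=j}\!\!2u_kv_k .
\end{equation}
By (c), this is the count between $\ket\varphi$ and $\ket{\varphi'}$. Let $\W$ be the classical transport cost between $\mu_A$ and $\mu_B$, that is, the minimal mean of $\ell$ over joint distributions with these marginals. We shall prove that for any two fixed circuit wave functions, as all islands become large,
\begin{equation}
\C(\Psi_A,\Psi_B)=\W+o(N).\label{circ}
\end{equation}
This holds at any flux bias, whether or not the branches are orthogonal. The proof compares $\ket\Psi$ with the mixture $\bar\rho=\int\ket\varphi\bra\varphi\,d\mu$ and has three parts. By (a) and $\ell\le N$, we may assume that only finitely many $\psi_n$ are nonzero.

\emph{(i) $\Psi$ and $\bar\rho$ agree asymptotically on any bounded number of sites.} Let $S$ be such a set. Let $x,y$ be occupation patterns on $S$, with island totals $|x|,|y|\in\mathbb Z^3$ and amplitudes $a_x,a_y$ in $\ket{\varphi=0}$. In that state, let $P(m)$ be the probability of $\bar n+m$ pairs in total, and $P_S(m)$ that of $\bar n+m$ pairs outside $S$. The reduced state of $\Psi$ on $S$ has the matrix elements
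\[
a_xa_y\sum_m\psi_{m+|x|}\psi^*_{m+|y|}\,\frac{P_S(m)}{\sqrt{P(m+|x|)P(m+|y|)}} .
\]
Only boundedly many $m$ contribute. A sum of independent Bernoulli variables with variance $s^2$ obeys the local limit theorem with error $O(s^{-2})$, uniformly in their parameters \cite{Pitman}. The fraction therefore tends to one, uniformly in the choice of $S$. With the fraction replaced by one, the expression is the matrix element of $\bar\rho$.

\emph{(ii) $W_1(\Psi,\bar\rho)=o(N)$.} This is a statement of de Finetti type; a version for permutation-invariant states appears in Ref.~\cite{deF}. We use the single-site measurement
\[
\Lambda_\omega=\tfrac14\big(1+\omega^*\hat b^\dagger+\omega\hat b\big),\qquad\omega\in\{\pm1,\pm i\}.
\]
It satisfies $\sum_\omega\omega\Lambda_\omega=\hat b^\dagger$, so the outcome is an unbiased estimator, as in Ref.~\cite{HKP}. Measure a set $S$ containing $r$ sites of each island. Let $\tilde\varphi_j$ be the argument of the sum of the outcomes on island $j$.

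In the state $\ket\varphi$, this sum has variance at most $r$. Its mean has argument $\varphi_j$ and modulus at least $\kappa r$. Using $\big|z/|z|-z'/|z'|\big|\le2|z-z'|/|z'|$, we find that $\sin^2[(\tilde\varphi_j-\varphi_j)/2]$ has mean at most $1/(\kappa^2r)$. This bounds the probability $q_k$ that an unmeasured site is found orthogonal to its state in $\ket{\tilde\varphi}$. The bound holds for $\bar\rho$ and, by (i), up to $o(1)$ for $\Psi$.

Now let $\rho$ be either of these states. Measure $S$ and reprepare it as in $\ket{\tilde\varphi}$. The state outside $S$ is unchanged on average, so resetting $S$ site by site shows that $\rho$ has moved by at most $2|S|=6r$. Apply Eq.~(\ref{depl}) for each outcome and average. We conclude that $\rho$ lies within
\[
6r+N\sqrt{2/(\kappa^2r)}+o(N)
\]
of the mixture of the states $\ket{\tilde\varphi}$, weighted by the outcome probabilities. By (i), these probabilities differ by $o(1)$ between $\Psi$ and $\bar\rho$, so the two mixtures are $o(N)$ apart. Letting first $N$ and then $r$ tend to infinity proves (ii).

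\emph{(iii) $\W-O(\sqrt N)\le W_1(\bar\rho_A,\bar\rho_B)\le\W$.} The upper bound follows from convexity and (c). For the lower bound, put $Z_j(\varphi)=\frac12M_je^{i\varphi_j}$, so that $\ell=\sum_j|Z_j-Z'_j|$. Classical Kantorovich duality gives a function $h$, 1-Lipschitz for $\ell$, with $\int h\,(d\mu_B-d\mu_A)=\W$.

Extend $h$ to a 1-Lipschitz function on $\mathbb C^3$ with the norm $\sum_j|z_j|$, and smooth it with a Gaussian of width $\sqrt N$. The result $F$ is 1-Lipschitz, differs from $h$ by $O(\sqrt N)$, and has second derivatives $O(N^{-1/2})$. Define
\begin{equation}
\Gamma=\sum_{\omega_1,\dots,\omega_N}F(\tilde Z)\,\bigotimes_k\Lambda_{\omega_k},\qquad\tilde Z_j=\sum_{j(k)=j}\omega_k .
\end{equation}
In $\ket\varphi$, the variable $\tilde Z_j$ has mean $Z_j(\varphi)$ and variance at most $N$. Hence $\bra\varphi\Gamma\ket\varphi=h(\varphi)+O(\sqrt N)$.

To bound the dependence of $\Gamma$ on site $k$, expand
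\[
F(\tilde Z)=F_0+\mathrm{Re}(\gamma^*\omega_k)+O(N^{-1/2}).
\]
Here $F_0$ and $\gamma$ depend only on the other outcomes, and $|\gamma|\le1$. The sum over $\omega_k$ turns the linear term into $\frac12(\gamma^*\hat b_k^\dagger+\gamma\hat b_k)$, which has norm at most $\frac12$. The other $\Lambda$'s are positive and sum to the identity, so summing over them preserves this bound.

Thus $\Gamma$ is within $\frac12+O(N^{-1/2})$ of an operator that acts trivially on site $k$. Its expectation values in neighbors differ by at most $1+O(N^{-1/2})$. Property (d) and $\W\le N$ give (iii). Together, (ii), (iii) and Eq.~(\ref{main}) prove Eq.~(\ref{circ}).

We can now read off the size of the flux qubit. The function $\sin\varphi_{13}$ changes by at most $2\ell/\min(M_1,M_3)$ between two configurations. Its mean is $\pm I/(\alpha I_c)$ in the two branches. Therefore
\begin{equation}
\W\ge\min(M_1,M_3)\,\frac{I}{\alpha I_c},
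\end{equation}
and for islands of comparable size the count is extensive at every $E_J/E_C$. Yet the branches are complex conjugates in the occupation basis, so their occupation statistics are identical. Occupation differences thus place no upper limit on the number of operations.

For $\alpha>1/2$, the potential has two nondegenerate minima, up to a common shift of the phases. They lie at $\varphi=\pm(-\vartheta,0,\vartheta)$, with $\cos\vartheta=1/(2\alpha)$. As $E_J/E_C\to\infty$, the lowest doublet approaches the span of the harmonic ground states at these minima \cite{Simon}. The current takes opposite nonzero values there, so each branch concentrates on one minimum.

The total charge is fixed, so the common phase is uniformly distributed in both branches. Hence $\W$ tends to the minimum over $\chi$ of
\[
M_1|\sin(\chi-\vartheta)|+M_2|\sin\chi|+M_3|\sin(\chi+\vartheta)| .
\]
This function is concave between the zeros of its three terms, so the minimum is attained at one of them. With $\sin2\vartheta=\alpha^{-1}\sin\vartheta$, we obtain
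\begin{equation}
\W\to\sin\vartheta\,\min\Big\{M_1+M_3,\;M_2+\frac{M_1}\alpha,\;M_2+\frac{M_3}\alpha\Big\}.
\end{equation}
The cheapest conversion leaves one island alone and rotates the other two. For equal islands and $\frac12<\alpha\le1$,
\begin{equation}
\W\to M\sqrt{4-\alpha^{-2}}=2M\,\frac I{I_c}.\label{final}
\end{equation}

In BCS theory $2u_kv_k=\Delta/E_k$, where $\Delta$ is the gap and $E_k$ the quasiparticle energy. Thus $M\simeq2\nu\Delta\,\mathrm{arsinh}(\hbar\omega_D/\Delta)$, with $\nu$ the density of states per spin of one island. As an illustration, take aluminum islands of $0.1\,\mu\mathrm m^3$, with $\nu=1.7\times10^9\,\mathrm{eV}^{-1}$, $\Delta=0.18$~meV and $\hbar\omega_D=37$~meV. Then $M\approx3.7\times10^6$, and Eq.~(\ref{final}) gives about $6\times10^6$ for $\alpha=0.8$. This is far above $\sqrt N\approx2\times10^4$. Up to the logarithm, it has the scaling of Leggett's pair estimate \cite{Leggett16}.

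Three qualifications apply. First, the number is the leading term of Eq.~(\ref{circ}); we have not bounded the correction at finite volume. Second, the model keeps the BCS amplitudes fixed and so omits the small distortions studied in Ref.~\cite{KWW}. Third, $\C$ counts operations on orbitals, not pairs that cross a junction, and a gate pulse acts on many orbitals at once. For a Cooper pair box, the same argument puts two charge states only $o(N)$ apart, but their sum and difference an extensive distance apart.

\emph{Outlook}. - Equation (\ref{main}) turns every upper bound on $W_1$ into a conversion process, and every Lipschitz observable into a lower bound on such processes. Several questions remain. The work done inside the apparatus is free in our count, and it would be useful to know when it can be made efficient. For identical particles, we do not know whether Eq.~(\ref{id}) agrees with $W_1$ in first quantization up to a universal constant. Finally, explicit finite-size corrections to Eq.~(\ref{circ}) would turn measured phase distributions into quantitative bounds for individual devices.

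\end{document}
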